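# Khovanov–Rozansky homology with non-monic potentials and the self-linking number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu proved that the Khovanov–Rozansky complex with potential $ax^{N+1}$ is an invariant of transverse links, and asked whether its homology is classical. We prove that the homotopy type of the whole complex depends only on the smooth link type and the self-linking number. It carries exactly the same information as the self-linking number together with Rasmussen's spectral sequence. We also prove transverse invariance for every potential over every commutative $\mathbb Q$-algebra. The homology is classical whenever the ideal of coefficients of the derivative of the potential is generated by a regular sequence. This settles a question of Khovanov and Rozansky on the generic potential.

## 1. Introduction

Rings are commutative $\mathbb Q$-algebras. For a closed braid $\beta$ with $n$ strands and writhe $w$, let $L(\beta)$ be its smooth oriented link type and $sl(\beta)=w-n$ its self-linking number. Transverse links in the standard contact $S^3$ are closed braids modulo the *transverse Markov moves*: braid relations, conjugation and positive stabilization [OS, Wr].

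Given a ring $A$ and a potential $p\in A[x]$, the Khovanov–Rozansky construction gives a bounded complex $C_p(\beta)$ over the homotopy category of $\mathbb Z_2$-graded complexes of $A$-modules. Its homology is
$$H_p(\beta)=H(H(C_p(\beta),d_{mf}),d_\chi).$$

### Previous results

* The potential $x^{N+1}$ gives the $\mathfrak{sl}(N)$ homology $H_N$ [KR1], and its monic deformations also give smooth link invariants [Kr]. The potential $ax$ gives HOMFLYPT homology [KR2]. Rasmussen [Ra] constructed a spectral sequence from HOMFLYPT homology to $H_N$.
* Khovanov and Rozansky proposed the *generic potential* $a_1x+\dots+a_{N+1}x^{N+1}$ over $\mathbb Q[a_1,\dots,a_{N+1}]$. They left open whether this theory is invariant under Markov moves [KR2, end of §1]. A completed theory with infinitely many formal coefficients, originating in work of Kitchloo, is studied in [MG].
* For $p=ax^{N+1}$ over $\mathbb Q[a]$, with $N\ge1$, write $\mathcal C_N$, $\mathcal H_N$ and $\mathcal P_N$ for the complex, its homology and its graded Euler characteristic. Wu's main theorem [W1, Theorem 1.2] says that the graded homotopy type of $\mathcal C_N$ is invariant under transverse Markov moves. He asked whether $\mathcal H_N$ and $\mathcal P_N$ are *classical*, that is, determined by the framed link type [W1, Questions 1.3 and 1.9]. He showed that $\mathcal P_N$ fails to detect certain flypes.
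* In [W2], Wu determined the possible summands of the $\mathbb Q[a]$-module $\mathcal H_N$, found exact sequences for stabilization, and computed $\mathcal H_N$ for transverse unknots.

To my knowledge, these questions of Wu and of Khovanov–Rozansky have remained open.

### New results

A sequence is *regular* if each term is a non-zero-divisor modulo the preceding ones. It may generate the unit ideal.

**Theorem 1.** Let $A$ be any ring, let $p\in A[x]$, and let $I\subseteq A$ be the ideal generated by the coefficients of $p'$.

**(a)** The homotopy type of $C_p(\beta)$ is invariant under transverse Markov moves.

In (b) and (c), suppose that $L(\beta)=L(\beta')$ and $sl(\beta)=sl(\beta')$.

**(b)** If $p'=cg$, where $c\in A$ and $g\in A[x]$ has invertible leading coefficient, then $C_p(\beta)\simeq C_p(\beta')$. In particular $\mathcal C_N(\beta)\simeq\mathcal C_N(\beta')$, and this equivalence preserves all of Wu's gradings.

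**(c)** If $I$ is generated by a regular sequence $a_1,\dots,a_r$, then $H_p(\beta)\cong H_p(\beta')$ as graded $A$-modules.

**(d)** If, in (c), $r\ge2$ and $I\ne A$, then $H_p$ is not a smooth link invariant, even up to grading shifts.

Parts (a), (c) and (d) apply to the generic potential with $N\geq 1$, and answer the question of Khovanov and Rozansky. Part (b) answers both of Wu's questions. For links it needs only the total self-linking number, not the framings of the components.

We can also say exactly what Wu's invariants are. Let $E(\beta)=(E_t,\partial_t)_{t\ge1}$ be the unreduced form of Rasmussen's spectral sequence for $\mathfrak{sl}(N)$, with the grading $(q,h,\ell)$ defined in §6. Here $q\ge0$, the differential $\partial_t$ has degree $(-t,1,0)$, and $h,\ell$ become the homological degree and the $x$-degree of $H_N$. After $q$ is replaced by $q+sl(\beta)/2$, the spectral sequence depends only on $L(\beta)$.

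**Theorem 2.** Let $N\geq 1$ and $s=sl(\beta)$.

**(a)** For arbitrary closed braids, $\mathcal C_N(\beta)$ and $\mathcal C_N(\beta')$ are graded homotopy equivalent if and only if $sl(\beta)=sl(\beta')$ and $E(\beta)\cong E(\beta')$.

**(b)** Let $\Theta(m,h,\ell)$ denote $\mathbb Q[a]/(a)$ placed in homological degree $h+m+1$, $a$-degree $s+m$ and $x$-degree $\ell-(N+1)m$. Then $\mathcal H_N(\beta)$ is the direct sum of the following modules. In each of them the $\mathbb Z_2$-degree is the $a$-degree modulo $2$.

* For each basis vector of $E_\infty^{q,h,\ell}$: the modules $\Theta(m,h,\ell)$ with $0<m<q$, and one copy of $\mathbb Q[a]$. The generator of this copy has homological degree $h$ and $x$-degree $\ell$. Its $a$-degree is $s$ if $q=0$, and $s+2$ if $q>0$.
* For each $t\geq 1$ and each basis vector of $\partial_t(E_t^{q,h,\ell})$: the modules $\Theta(m,h,\ell)$ with $q-t\le m<q$.

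**(c)** Normalize the HOMFLYPT polynomial $P(\nu,\xi)$ by
$$\nu^{-1}P_+-\nu P_-=(\xi^{-1}-\xi)P_0,\qquad P_{\rm unknot}=\frac{\nu^{-1}-\nu}{\xi^{-1}-\xi}.$$
Define the Laurent polynomial $G$ by $G(\nu^2)=\nu^{-s}P_{L(\beta)}(\nu,\xi)$. With $\tau,\alpha,\xi$ recording the $\mathbb Z_2$-, $a$- and $x$-degrees,
$$\mathcal P_N(\beta)=(\tau\alpha\xi^N)^s\left(\frac{G(\xi^{2N})}{1-\alpha^2}+\frac{G(-\tau\alpha\xi^{N-1})-G(\xi^{2N})}{1+\tau\alpha\xi^{-N-1}}\right).$$

I do not know whether the hypotheses on $p$ in Theorem 1(b) and (c) can be removed. Nothing is claimed about distinguished homology classes such as Plamenevskaya's.

### Method

Rasmussen's differentials make the HOMFLYPT complex into a complex $M(\beta)$ of modules over an exterior algebra; this action also appears in [MG]. Up to a shift controlled by $sl$, negative stabilization changes $M(\beta)$ by a quasi-isomorphism. An iterated homology such as $H_p$ need not respect quasi-isomorphisms. The main point is that it does respect them on a class of modules containing all the terms of $M(\beta)$. For Wu's potential these terms are even projective in a suitable category, which gives the statements about homotopy types.

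## 2. The complex and the Markov moves

We use two standard facts about graded bimodules over $R=\mathbb Q[x_1,\dots,x_n]$. Write $B_j=R\otimes_{R^{s_j}}R$.

* **Rouquier [Ro].** With the standard grading shifts, the complexes $[B_j\to R]$ and $[R\to B_j]$ are mutually inverse and satisfy the braid relations up to homotopy equivalence.
* **Soergel [So].** Every Bott–Samelson bimodule $B_{j_1}\otimes_R\dots\otimes_RB_{j_k}$ is a finite sum of shifts of indecomposable bimodules indexed by permutations. Each indecomposable is a summand of the Bott–Samelson bimodule of any reduced word for its permutation.

### 2.1 Definitions

A Koszul row $(b,b')$ has basis $1,\theta$ and differential $\delta+d_+$, where $\delta(1)=b\theta$, $d_+(\theta)=b'$, and $\delta(\theta)=d_+(1)=0$. An arc from the variable $v$ to the variable $u$ is assigned the row
$$\Big(\frac{p(u)-p(v)}{u-v},\;u-v\Big).$$

At a crossing, let $v_1,v_2$ be the incoming and $u_1,u_2$ the outgoing variables, from left to right. Put $\rho=u_1+u_2-v_1-v_2$ and $\zeta=v_2-u_1$, and write
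$$p(u_1)+p(u_2)-p(v_1)-p(v_2)=\lambda\rho+\mu\zeta(u_1-v_1).\tag{1}$$
We take the polynomials $\lambda,\mu$ given for monomials in the proof of [W1, Lemma 3.15], and extend linearly in $p$. The oriented and singular resolutions are assigned, respectively,
$$(\lambda,\rho)\otimes(\zeta\mu,\;u_1-v_1)\qquad\text{and}\qquad(\lambda,\rho)\otimes(\mu,\;\zeta(u_1-v_1)).$$
The map $\chi^1$ goes from the singular to the oriented resolution, and $\chi^0$ goes back. They act on the second row by
$$\chi^1:\ 1\mapsto1,\ \theta\mapsto\zeta\theta,\qquad\qquad\chi^0:\ 1\mapsto\zeta,\ \theta\mapsto\theta.$$
A positive crossing is the two-term complex $\chi^1$, and a negative crossing is $\chi^0$. In both, the oriented resolution has homological degree $i=0$.

Cut the closed braid into layers: one for each letter, and one further layer consisting only of arcs. The tensor product of the pieces is $C_p(\beta)$. For $p=ax^{N+1}$ this is Wu's complex, by the proof of [W1, Lemma 3.15] and independence of markings [W1, §4.2].

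The underlying module and the maps $d_+$ and $d_\chi$ are defined over $\mathbb Q$ and do not depend on $p$. Call the resulting $\mathbb Q$-space $D(\beta)$. It is the sum of spaces $D(\Gamma)$ over the resolutions $\Gamma$ of $\beta$. The operator $\delta=\delta_f$ depends linearly on $f=p'$. Since the diagram is closed, $\delta_f^2=0$ and $d_+\delta_f+\delta_fd_+=0$. Thus $D(\Gamma)$ is a dg module over the exterior algebra $\Lambda$ on the vector space $\mathbb Q[x]$, and
$$C_p(\Gamma)=(D(\Gamma)\otimes A,\ d_++\delta_{p'}).$$

**Gradings.** Put $q=n-(\text{number of }\theta\text{'s})$. Then $d_+$ raises $q$ by one and $\delta_f$ lowers it by one. On $D(\beta)$, Wu's $a$-degree is $sl(\beta)+q$, and the $\mathbb Z_2$-degree is its parity.

Fix $N$. In Wu's $x$-grading, variables have degree $2$, and the $\theta$ of a row $(b,b')$ has degree $\deg b'-N-1$. Both resolutions of a positive crossing are shifted by $N-1$. The oriented and singular resolutions of a negative crossing are shifted by $1-N$ and $-1-N$. Put
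$$\ell=(x\text{-degree})+(N+1)q.$$
Then $\delta_{x^j}$ has $\ell$-degree $2j-2N$. All $\Lambda$-modules below are graded by $(q,\ell)$, and their maps preserve both degrees. We usually suppress $\ell$.

Define
$$M(\Gamma)=H(D(\Gamma),d_+),\qquad M(\beta)=(H(D(\beta),d_+),d_\chi).$$
So $M(\beta)$ is a bounded complex of $\Lambda$-modules. We write $d_f$ for the action of $f$ on a $\Lambda$-module.

### 2.2 Eliminating layers

**Lemma 3.** Let $\varphi$ be a quasi-isomorphism of bounded complexes of projective modules, with differential $d_+$ of degree $1$. Suppose that $\varphi$ commutes with operators $\delta$ of degree $-1$ satisfying $(d_++\delta)^2=0$. Then $\varphi$ is a homotopy equivalence for $d_++\delta$.

*Proof.* The cone of $\varphi$ has a contraction $\kappa$ for $d_+$. The graded commutator $[d_++\delta,\kappa]=1+[\delta,\kappa]$ is a null-homotopic chain map. It is invertible, because $[\delta,\kappa]$ has degree $-2$ and is therefore nilpotent. So the cone is contractible for $d_++\delta$. ∎

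The following reduction is standard; compare [Kh, We, Ra]. Keep one layer of $\Gamma$. The other layers form an open braid graph. The right-hand entries of their rows form a regular sequence, because each layer imposes successive equations that are monic, up to sign, in its outgoing variables. The quotient ring is the Bott–Samelson bimodule $X$ of the open graph.

Dividing $D(\Gamma)$ by these entries and the corresponding $\theta$'s is therefore a $d_+$-quasi-isomorphism. It commutes with $\Lambda$ and with the maps $\chi$. By Lemma 3 it changes neither $M(\beta)$ nor $C_p(\beta)$, up to isomorphism. At eliminated crossings, $\chi^1$ and $\chi^0$ become multiplication $B_j\to R$ and the map $R\to B_j$, $1\mapsto\zeta$. These are Rouquier's differentials.

If we keep the layer of arcs, the result is
$$\Delta(X)=X\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),$$
with the differentials of the $n$ arc rows. This is an additive functor of $X$, and it is concentrated in $0\le q\le n$. So we may replace $D(\beta)$ by $\Delta(F(\beta))$, where $F(\beta)$ is the Rouquier complex.

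Let $\Sigma$ be the shift that raises both $q$ and $i$ by one and preserves $\ell$.

**Proposition 4.** Transverse Markov moves preserve the homotopy types of $C_p(\beta)$ and $M(\beta)$. If $\beta_-$ is a negative stabilization of $\beta$, there is a quasi-isomorphism $M(\beta_-)\to\Sigma M(\beta)$ of complexes of $\Lambda$-modules.

*Proof.* For braid relations, apply $\Delta$ to Rouquier's equivalences.

For conjugation, take the closure of $\beta_1\beta_2$ with a layer of arcs at both junctions. Keeping one or the other of these layers gives $\Delta(F(\beta_1\beta_2))$ or $\Delta(F(\beta_2\beta_1))$.

For stabilization we adapt the local computation of [KR2, W1]. After conjugating by half twists, we may add the new strand on the left. Keep the layer of the new crossing and eliminate the others. This identifies $u_1=v_1=:y$. Write $u=u_2$, $v=v_2$ and $R_0=\mathbb Q[u,v]$. By (1), the row $(\lambda,\rho)$ becomes the row of an arc from $v$ to $u$. The second rows become
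$$Y_0=((v-y)\mu,\,0),\qquad Y_1=(\mu,\,0)$$
over $R_0[y]$. So the positive and negative stabilizations are represented by
$$\Delta(F(\beta))\otimes_{R_0}[Y_1\xrightarrow{\chi^1}Y_0]\qquad\text{and}\qquad\Delta(F(\beta))\otimes_{R_0}[Y_0\xrightarrow{\chi^0}Y_1].$$

The map $\chi^1$ is injective, and
$$Y_0=\chi^1(Y_1)\oplus R_0\theta\tag{2}$$
as dg modules over $R_0\otimes\Lambda$. Cancelling $Y_1$ leaves $\Delta(F(\beta))\,\theta$. There is one more strand and one more $\theta$, so $q$ is unchanged. The $x$-degree changes by $(1-N)+(N-1)=0$. This proves invariance under positive stabilization.

The map $\chi^0$ is also injective. Its cokernel is $R_0\cdot1$, on which $d_+$ and all $\delta_f$ vanish. The sequence $0\to Y_0\to Y_1\to R_0\to0$ consists of free $R_0$-modules with $d_+=0$. Hence
$$0\to M(\beta)\otimes_{R_0}Y_0\to M(\beta)\otimes_{R_0}Y_1\to M(\beta)\to0$$
is exact, and $M(\beta_-)$ is the total complex of its first map. This gives the quasi-isomorphism. The last term is shifted by $1$ in $i$, by $1$ in $q$, and by $-N-1$ in $x$-degree. That is the shift $\Sigma$. ∎

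This proves Theorem 1(a).

Let $\Omega_n=\Omega_1^{\otimes n}$ be the module $M$ of the trivial $n$-strand braid. For a polynomial $g$, the differential $d_g$ makes it the Koszul complex of $g(x_1),\dots,g(x_n)$, in degrees $n\ge q\ge0$. The next lemma is a form of annular evaluation; compare [QRS, GW].

**Lemma 5.** Each $M(\Gamma)$ is a direct summand of a finite sum of $\ell$-shifts of $\Omega_n$.

*Proof.* We use induction on $n$; the case $n=1$ is clear. Every permutation has a reduced word containing $s_1$ at most once. By Soergel's theorem and the additivity of $\Delta$, we may assume that $\Gamma$ has at most one singular crossing on its first strand.

If it has none, then $M(\Gamma)=\Omega_1\otimes M(\Gamma')$ for a graph $\Gamma'$ on $n-1$ strands, and induction applies. If it has one, rotate that crossing to the end of the word. The computation above gives $M(\Gamma)=M(\Gamma')\otimes_{R_0}Y_1$. By (2), this is a summand of $M(\Gamma')\otimes_{R_0}Y_0$. The latter is the module of the graph in which that crossing has its oriented resolution, which is the previous case. ∎

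## 3. Good modules

Let $\mathcal M$ be the abelian category of $\Lambda$-modules concentrated in finitely many degrees $q\ge0$. For $M\in\mathcal M$, a ring $A'$ and $g\in A'[x]$, put
$$K_g(M)=(M\otimes A',\,d_g).$$
This is a bounded chain complex of free $A'$-modules, graded by $q$. Call $g$ *primitive* if its coefficients generate the unit ideal. Call $M$ **good** if $H_qK_g(M)=0$ for all $q\ge1$, all rings $A'$ and all primitive $g\in A'[x]$.

**Lemma 6.** Each $M(\Gamma)$ is good. Every object of $\mathcal M$ has a finite projective resolution, and projective objects are good.

*Proof.* By McCoy's theorem, a zero-divisor in a polynomial ring is annihilated by a nonzero constant. So a primitive polynomial is a non-zero-divisor over any ring. Hence $g(x_1),\dots,g(x_n)$ is a regular sequence and $\Omega_n$ is good. By Lemma 5, so is $M(\Gamma)$. (Over $\mathbb Q$, this vanishing goes back to [Ra].)

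For $m\ge0$, let $\Lambda^{(m)}$ be the free $\Lambda$-module on a generator of degree $q=m$, modulo its part of negative degree. Maps from $\Lambda^{(m)}$ to $M\in\mathcal M$ correspond to elements of $M_m$ of the appropriate $\ell$-degree, so $\Lambda^{(m)}$ is projective. The surjection $\bigoplus_m\Lambda^{(m)}\otimes M_m\to M$ is bijective in the top degree of $M$. Its kernel therefore has smaller top degree, and iteration gives a finite resolution.

If $g$ is primitive, some linear functional on $A'[x]$ takes the value $1$ on $g$. Contraction with this functional shows that $(\Lambda\otimes A',g\wedge-)$ is acyclic. Thus each $\Lambda^{(m)}$ is good, and so is every projective object. ∎

**Proposition 7.** Suppose $L(\beta)=L(\beta')$ and $sl(\beta)=sl(\beta')=s$. Then there are a bounded complex $P$ of projective objects of $\mathcal M$ and quasi-isomorphisms
$$M(\beta)\longleftarrow P\longrightarrow M(\beta').$$

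*Proof.* Join $\beta$ to $\beta'$ by Markov moves. Attach to each intermediate braid $\gamma$ the complex $\Sigma^{(sl(\gamma)-s)/2}M(\gamma)$. By Proposition 4, consecutive complexes are related by quasi-isomorphisms.

These complexes may have parts with $q<0$. Apply the exact functor $M\mapsto M/M_{q<0}$. It does not change $M(\beta)$ or $M(\beta')$, so we obtain a zigzag of quasi-isomorphisms between them over $\mathcal M$. By Lemma 6, $M(\beta)$ has a bounded projective resolution $P$. The map from $P$ lifts along the zigzag up to homotopy. ∎

## 4. The homotopy type: proof of Theorem 1(b)

Let $p'=cg$ as in the statement. Introduce a new variable $a$ of degree $2$ and put
$$C^a(\beta)=(D(\beta)\otimes A[a],\ d_++a\delta_g).$$
We grade it by $a$-degree, with $A$ in degree zero. It suffices to show that $C^a(\beta)\simeq C^a(\beta')$, because we can then specialize $a$ to $c$. For $A=\mathbb Q$ and $g=(N+1)x^N$ we have $C^a=\mathcal C_N$. In that case all the choices below can be made homogeneous in the $x$-grading as well.

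Let $\mathcal A$ be the abelian category of bounded chain complexes $(V,d)$ of $A$-modules in degrees $q\ge0$. Call $V$ *split* if it is a direct sum of

* a projective module placed in degree $0$, and
* two-term complexes $W\xrightarrow{\rm id}W$ with $W$ projective.

Split objects are projective in $\mathcal A$. For $V\in\mathcal A$, put $V[a]=(V\otimes_AA[a],\,ad)$, with $V_q$ in $a$-degree $s+q$, where $s=sl(\beta)$.

The complex $V(\Gamma)=K_g(M(\Gamma))$ is split. Indeed, it consists of free modules and is exact in positive degrees by Lemma 6. By Lemma 5, its $H_0$ is a summand of a sum of copies of the free module $A[x_1,\dots,x_n]/(g(x_1),\dots,g(x_n))$, so it is projective. Let $V(\beta)=K_g(M(\beta))$, regarded as a complex over $\mathcal A$ with differential $d_\chi$.

**Proposition 8.** There is an isomorphism $C^a(\beta)\cong V(\beta)[a]$ of complexes over the graded homotopy category.

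*Proof.* Use the model $\Delta(X)$ for each resolution $\Gamma$. The $d_+$-cycles in $\Delta(X)\otimes A$, with differential $\delta_g$, form an object of $\mathcal A$ that surjects onto $V(\Gamma)$. Since $V(\Gamma)$ is projective, there is a section. By Lemma 3, the section gives a homotopy equivalence
$$\iota_\Gamma:V(\Gamma)[a]\to C^a(\Gamma).$$
Modulo $a$, it induces the identity on homology.

Let $\chi:C^a(\Gamma)\to C^a(\Gamma')$ be an edge map of the cube of resolutions, and let $\chi_*:V(\Gamma)\to V(\Gamma')$ be the induced map. The differentials of $V(\Gamma)[a]$ and $V(\Gamma')[a]$ vanish modulo $a$. Therefore $\iota_{\Gamma'}^{-1}\chi\,\iota_\Gamma$ and $\chi_*$ agree modulo $a$. Their difference is $a\psi$, where $\psi$ is a chain map of $a$-degree $-2$.

Decompose $V(\Gamma)$ as a split object. On the summand in degree $q=0$ we have $\psi=0$, because the target has nothing in $a$-degree $s-2$. On a summand $W[a]\xrightarrow{a}W[a]$, multiplication by $a$ is null-homotopic, and hence so is $a\psi$. Thus the maps $\iota_\Gamma$ commute with all edge maps up to homotopy. ∎

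The functor $K_g:\mathcal M\to\mathcal A$ is exact. By Proposition 7, $V(\beta)$ and $V(\beta')$ are quasi-isomorphic complexes over $\mathcal A$. Both are bounded complexes of projectives, so they are homotopy equivalent. Applying $V\mapsto V[a]$ and Proposition 8 gives $C^a(\beta)\simeq C^a(\beta')$. This proves Theorem 1(b). ∎

## 5. Regular sequences: proof of Theorem 1(c) and (d)

If $r=0$, then $p'=0$ and (c) follows at once from Proposition 7. So assume $r\ge1$, and write
$$f=p'=\sum_{k=1}^ra_kg_k,\qquad g_k\in A[x].$$
For $M\in\mathcal M$, put $K=K_f(M)$, $d_k=d_{g_k}$ and $\pi=d_1\cdots d_r$. Let $T_q\subseteq H_qK$ be the submodule of elements killed by a power of $I$. Define
$$N_q(M)=\frac{M_{q+r}\otimes A}{M_{q+r}\otimes I+\sum_kd_k(M_{q+r+1}\otimes A)}.$$
The identities
$$d_f\pi=0,\qquad\pi d_k=0,\qquad a_k\pi=\pm\,d_f\,d_1\cdots\widehat{d_k}\cdots d_r\tag{3}$$
show that $\pi$ induces a map $N_q(M)\to T_q$.

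The proof of the next lemma follows the local cohomology method familiar from Eagon–Northcott complexes.

**Lemma 9.** Let $M$ be good.

1. $T_q=H_qK$ for $q\ge1$.
2. $\pi:N_q(M)\to T_q$ is an isomorphism for $q\ge0$.
3. Reduction modulo $I$ embeds $T_q$ in $M_q\otimes A/I$ for $q\ge0$.

*Proof.* The polynomial $f$ is primitive over each $A[1/a_k]$. This gives assertion 1.

*Step 1: the Čech complex.* Let $\check C=\bigotimes_k(A\to A[1/a_k]\,\varepsilon_k)$, the tensor product being over $A$. It lies in homological degrees $0,\dots,-r$. Its only homology is a module $\mathsf H$ in degree $-r$.

Let $\mathsf F_j\subseteq\mathsf H$ be generated by the fractions $a_1^{-1-n_1}\cdots a_r^{-1-n_r}$ with $n_k\ge0$ and $\sum n_k\le j$. These submodules exhaust $\mathsf H$, and $I\mathsf F_j\subseteq\mathsf F_{j-1}$. The quotient $\mathsf G_j=\mathsf F_j/\mathsf F_{j-1}$ is free over $A/I$ on the fractions with $\sum n_k=j$. These standard facts are clear for the variables of $\mathbb Q[t_1,\dots,t_r]$. They follow in general by base change along $t_k\mapsto a_k$, since regularity gives $\operatorname{Tor}_{>0}^{\mathbb Q[t]}(\mathbb Q,A)=0$.

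By assertion 1, the projection $\check C\otimes_A\tau_{\ge1}K\to\tau_{\ge1}K$ is a quasi-isomorphism. The complex $\check C\otimes_AH_0K$ lies in degrees $\le0$ and has zeroth homology $T_0$. So projection to $K$ identifies $H_q(\check C\otimes_AK)$ with $T_q$ for all $q\ge0$. Since $K$ is bounded and free, we obtain
$$H_{q+r}(K\otimes_A\mathsf H)\cong H_q(\check C\otimes_AK)\cong T_q\qquad(q\ge0).\tag{4}$$

On $\check C\otimes_AK$, the odd operators $\eta_k=d_k+\varepsilon_k/a_k$ anticommute and square to zero. The differential is $\sum a_k\eta_k$. Hence $\eta_1\cdots\eta_ry$ is a cycle for every $y\in M_{q+r}\otimes A$. Its two extreme components show that (4) sends
$$\Big[\frac{y}{a_1\cdots a_r}\Big]\longmapsto\pm[\pi y].\tag{5}$$

*Step 2: the associated graded case.* Put $S=(A/I)[t_1,\dots,t_r]$ and $\bar f=\sum t_k\bar g_k$, where $\bar g_k$ is $g_k$ modulo $I$. The module $I/I^2$ is free on the $a_k$ and is generated by the coefficients of $f$. So the coefficients of $\bar f$ generate $(t_1,\dots,t_r)$, and Step 1 applies to $(S,\bar f)$.

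In this case the complex on the left of (4) is
$$\operatorname{gr}(K\otimes_A\mathsf H)=\bigoplus_{m,j}M_m\otimes\mathsf G_j.$$
Define *weight* as $q$-degree plus $t$-degree. It is preserved by the differentials and by (4). The space $M_{q+r}\otimes\mathsf G_j$ has weight $q-j$, whereas $H_qK_{\bar f}(M)$ has weights $\ge q$. We draw two conclusions.

* **(i)** The complex $\operatorname{gr}(K\otimes_A\mathsf H)$ is exact at $M_m\otimes\mathsf G_j$ whenever $m\ge r$ and $j\ge1$.
* **(ii)** The map $\pi:N_q(M)\to M_q\otimes A/I$ is injective.

For (ii), note that $N_q(M)$ is the homology at $M_{q+r}\otimes\mathsf G_0$. By (4) and (5), $\pi$ identifies it with a submodule of the weight $q$ part of $H_qK_{\bar f}(M)$. That part is a submodule of $M_q\otimes A/I$, because there are no boundaries in $t$-degree zero.

*Step 3: return to $A$.* Let $z\in M_{q+r}\otimes\mathsf F_j$ be a cycle with $j\ge1$. By (i), subtracting a boundary moves $z$ into $M_{q+r}\otimes\mathsf F_{j-1}$. So every class on the left of (4) has a representative $y/(a_1\cdots a_r)$. By (5), $\pi:N_q(M)\to T_q$ is onto. Its composite with reduction modulo $I$ is injective by (ii). This proves assertions 2 and 3. ∎

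**Lemma 10.** There are isomorphisms
$$\bigoplus_{q\ge0}H_qK_f(M(\Gamma))\cong H(C_p(\Gamma),d_{mf})$$
that commute with all edge maps.

*Proof.* Use the model $\Delta=\Delta(X)\otimes A$, with $d_{mf}=d_++\delta_f$, and put $M=M(\Gamma)$. We define a map on each summand.

Since $\Delta_{-1}=0$, the module $M_0\otimes A$ is the kernel of $d_+$ on $\Delta_0$, and it is also killed by $\delta_f$. If $y\in\Delta_1$ is a $d_+$-cycle, then $\delta_fy=d_{mf}y$. So inclusion induces a map $H_0K\to H(\Delta,d_{mf})$.

For $q\ge1$, identify $H_qK$ with $N_q(M)$ by Lemma 9. Send the class of a $d_+$-cycle $y\in\Delta_{q+r}$ to the class of $\delta_{g_1}\cdots\delta_{g_r}y$. This element is killed by both $d_+$ and $\delta_f$. The map is well defined because the identities (3) also hold for the operators $\delta_{g_k}$, and because
$$\delta_{g_1}\cdots\delta_{g_r}d_+z=\pm\,d_{mf}(\delta_{g_1}\cdots\delta_{g_r}z).$$
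Both constructions are natural in $X$.

Filter $(\Delta,d_{mf})$ by the subcomplexes $\Delta_{<m}\oplus\ker(d_+|\Delta_m)$. The filtration is finite. Its spectral sequence has first page $K$ and second page $\bigoplus_qH_qK$. We have just represented every class on the second page by a $d_{mf}$-cycle. So the spectral sequence degenerates there, and our map is an isomorphism on associated graded modules. Hence it is an isomorphism. ∎

**Proof of Theorem 1(c).** Let $0\to M'\to M\to M''\to0$ be exact in $\mathcal M$, with $M$ and $M''$ good. The long exact sequences for the functors $K_g$ show that $M'$ is good.

We claim that every connecting map
$$H_{q+1}K_f(M'')\to H_qK_f(M'),\qquad q\ge0,$$
is zero. By Lemma 9(1), its image lies in the $I$-power torsion. A class in the image is represented by an element of the form $d_fz$, which lies in
$$(M_q\otimes I)\cap(M'_q\otimes A)=M'_q\otimes I.$$
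By Lemma 9(3), this class is zero. Thus each functor $H_qK_f$ takes our sequence to a short exact sequence.

A bounded acyclic complex of good modules breaks up, starting from its right end, into short exact sequences of this kind. So $H_qK_f$ takes it to an acyclic complex. Apply this to the cones of the two maps in Proposition 7, whose terms are good by Lemma 6. We get
$$H\big(H_qK_f(M(\beta)),d_\chi\big)\cong H\big(H_qK_f(M(\beta')),d_\chi\big)\qquad\text{for all }q.$$
Summing over $q$ and using Lemma 10 gives $H_p(\beta)\cong H_p(\beta')$. The isomorphism preserves the homological degree and the $\mathbb Z_2$-degree $s+q$. ∎

Suppose that $A$ is bigraded, that $p$ has bidegree $(2,2N+2)$, and that the $a_k$ are homogeneous. This is the case for the generic potential. Then the $g_k$ can be chosen homogeneous, and the isomorphism also preserves the $a$- and $x$-gradings.

**Proof of Theorem 1(d).** For $q\ge1$ and any $M\in\mathcal M$, consider the finite complex
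$$\mathcal E_q(M)=[\,\cdots\to M_{q+r+1}\otimes\mathsf G_1\to M_{q+r}\otimes\mathsf G_0\,].$$
It is an exact functor of $M$. For good $M$ it resolves $N_q(M)\cong H_qK_f(M)$, by (i) in the proof of Lemma 9. By Lemma 10, the total homology of $\mathcal E_q(M(\beta))$ is therefore a direct summand of $H_p(\beta)$. Here a term with $\mathsf G_j$ in cube degree $i$ has total degree $i-j$.

Let $U_k$ be the one-strand braid after $k$ negative stabilizations. By Proposition 4, we may replace $M(U_k)$ by $\Sigma^k\Omega_1$ in this computation. The latter consists of two copies of $\mathbb Q[x]$, in $q$-degrees $k+1$ and $k$, both in homological degree $k$.

For $1\le q\le k+1-r$, put $j=k+1-q-r$. Then $\mathcal E_q(\Sigma^k\Omega_1)$ is an $(A/I)[x]$-linear map
$$\mathsf G_j[x]\to\mathsf G_{j-1}[x],$$
where $\mathsf G_{-1}=0$. Its source has total degree $k-j=q+r-1$. Since $r\ge2$, the source has larger rank than the target. Since $A/I\ne0$, the kernel is nonzero.

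Thus $H_p(U_k)$ is nonzero in each of the homological degrees $r,\dots,k$. But $H_p(U_0)$ lies in degree $0$. For $k>r$, no shift makes these two modules isomorphic. ∎

## 6. Wu's invariants: proof of Theorem 2

Take $A=\mathbb Q$ and $g=(N+1)x^N$ in §4. Then $V(\beta)$ is a double complex with differentials $d_\chi$ and $d=d_g$. Both preserve $\ell$, and $V(\beta)$ is finite-dimensional in each $\ell$-degree. Put $h=i-q$.

Filtering the total complex by $q$ gives the spectral sequence $E(\beta)$. This is Rasmussen's construction [Ra], in unreduced form. Its first page is the HOMFLYPT homology $H(M(\beta),d_\chi)$. The $d$-homology of $V(\beta)$ is concentrated in $q=0$, so setting $a=1$ in Proposition 8 shows that the total homology is $H_N(L(\beta))$. Proposition 4 shows that $E(\beta)$, graded by $(q+sl(\beta)/2,h,\ell)$, is a smooth link invariant.

### A normal form

Fix $\ell$. Each term of $V(\beta)$ is a sum of the split objects
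$$\Pi_0=\langle e_0\rangle,\qquad\Pi_m=\langle e_m,de_m\rangle\quad(m\ge1),$$
where $e_m$ has degree $q=m$. Up to scalars, the only nonzero maps between these objects are the identities and the maps
$$\Pi_m\to\Pi_{m+1},\qquad e_m\mapsto de_{m+1}.$$

Gaussian elimination removes all components $\Pi_m\to\Pi_m$ of $d_\chi$ without changing the homotopy type. What remains splits according to the value of $h=i-m$. For each $h$, it is described by a sequence of linear maps between the multiplicity spaces of $\Pi_0,\Pi_1,\dots$. A finite sequence of linear maps is a direct sum of intervals. Hence $V(\beta)$ is homotopy equivalent to a direct sum of complexes
$$Z(m_0,m_1,h,\ell)=[\,\Pi_{m_0+1}\to\Pi_{m_0+2}\to\dots\to\Pi_{m_1}\,],\qquad-1\le m_0<m_1,$$
with $\Pi_m$ in homological degree $h+m$. There are two cases.

* If $m_0=-1$, the $d_\chi$-homology is spanned by $e_{m_1}$. The summand contributes one basis vector to $E_\infty^{m_1,h,\ell}$.
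* If $m_0\ge0$, the $d_\chi$-homology is spanned by $e_{m_1}$ and $de_{m_0+1}$, of degrees $(m_1,h,\ell)$ and $(m_0,h+1,\ell)$. The total complex is acyclic, since each $\Pi_m$ with $m\ge1$ is $d$-acyclic. So these two classes cancel under $\partial_{m_1-m_0}$.

The multiplicities of the summands are therefore exactly the dimensions of the graded pieces of $E_\infty$ and the ranks of the differentials.

### Proof of (a)

The normal form shows that $E(\beta)$ determines the homotopy type of $V(\beta)$. Together with $s$, this determines the homotopy type of $\mathcal C_N(\beta)\cong V(\beta)[a]$.

Conversely, suppose $V(\beta)[a]\simeq V(\beta')[a]$. A chain map between objects of the form $V[a]$ reduces modulo $a$ to a map commuting with $d$. Homotopic chain maps have the same reduction. So we obtain a homotopy equivalence $V(\beta)\simeq V(\beta')$ of complexes of $d$-complexes, preserving the $a$- and $x$-degrees.

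Take $d$-homology and then $d_\chi$-homology. For $\beta$, this gives $H_N(L(\beta))$, concentrated in $a$-degree $sl(\beta)$. This space is nonzero, since its ungraded Euler characteristic is, up to sign, $N$ raised to the number of components. The same holds for $\beta'$, so $sl(\beta)=sl(\beta')$. The equivalence therefore preserves $q$, and it induces $E(\beta)\cong E(\beta')$. ∎

### Proof of (b)

The homology of $\Pi_0[a]$ is $\mathbb Q[a]e_0$, with generator in $a$-degree $s$. For $m\ge1$, the homology of $\Pi_m[a]$ is a copy of $\mathbb Q[a]/(a)$ generated by $de_m$. Inside $Z(m_0,m_1,h,\ell)[a]$, this copy is $\Theta(m-1,h,\ell)$.

The map $\Pi_m\to\Pi_{m+1}$ induces zero on homology for $m\ge1$, because it kills $de_m$. For $m=0$ it induces the surjection $\mathbb Q[a]\to\mathbb Q[a]/(a)$, whose kernel is generated in $a$-degree $s+2$. Summing over the normal form gives the stated list. ∎

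For example, $E(U_0)$ has $N$ surviving classes, at $(0,0,1-N+2j)$ for $0\le j<N$. It has a rank-one differential $\partial_1$ starting at $(1,-1,N+1+2j)$ for each $j\ge0$. For $U_k$, add $k$ to $q$. Part (b) then reproduces Wu's computations [W1, Corollary 1.6] and [W2].

### Proof of (c)

By [W1, Theorem 1.8], $\mathcal P_N$ is characterized by three properties:

1. it is invariant under transverse Markov moves;
2. it satisfies $\alpha^{-1}\xi^{-N}\mathcal P_+-\alpha\xi^N\mathcal P_-=\tau(\xi^{-1}-\xi)\mathcal P_0$;
3. on the trivial $n$-strand braid it equals
$$(\tau\alpha^{-1}[N])^n\left(\frac1{1-\alpha^2}+\frac{\omega^n-1}{1+\tau\alpha\xi^{-N-1}}\right),$$
where $[N]=\dfrac{\xi^{-N}-\xi^N}{\xi^{-1}-\xi}$ and $\omega=\dfrac{\tau\alpha\xi^{-1}+\xi^{-N}}{\xi^{-N}-\xi^N}$.

Our formula has the first property because it depends only on $L(\beta)$ and $s$.

The HOMFLYPT relation reads $G_+-G_-=(\xi^{-1}-\xi)G_0$. Hence $\widehat G(z)=(\tau\alpha\xi^N)^sG(z)$ has the second property for every $z$. Our formula is a fixed linear combination of two values of $\widehat G$, so it has that property too.

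For the trivial braid, $s=-n$ and $G(z)=\big((1-z)/(\xi^{-1}-\xi)\big)^n$. Therefore
$$\widehat G(\xi^{2N})=(\tau\alpha^{-1}[N])^n,\qquad\widehat G(-\tau\alpha\xi^{N-1})=(\tau\alpha^{-1}[N]\,\omega)^n,$$
which gives the third property. ∎
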